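\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfe}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A short construction of embedded trapped modes\\ for a thin cylinder in a two-layer fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhevandrov, Merzon, Romero Rodr\'iguez and De la Paz M\'endez proved that a thin symmetric cylinder, placed at a suitable depth in the upper layer of a two-layer fluid, traps an oblique wave whose frequency lies in the continuous spectrum. We give a short proof of this theorem, including the convergence of the series for the depth and the frequency. It uses an explicit real Green function which has no singularity at the cut-off. The problem then reduces to one uniquely solvable integral equation on the cylinder and two real scalar equations. The same construction yields the results of these authors on discrete eigenvalues and resonances for a cylinder in either layer.
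\end{abstract}

\section{Introduction}

A submerged horizontal cylinder can guide water waves along its axis, as Ursell \cite{Ursell} showed for a circular cylinder of small radius. For thin cylinders of other shapes in a homogeneous fluid, the frequency of this trapped mode was found by McIver \cite{McIver} through matched expansions and by Garibay and Zhevandrov \cite{GZ} as a convergent series. A fluid with two layers has two cut-offs $\Lambda_1<\Lambda_2$, the second of which is interior to the continuous spectrum. Trapped modes in this setting were computed by Linton and Cadby \cite{LC}, and a sufficient condition for their existence below $\Lambda_1$ was proved by Nazarov and Videman \cite{NV}.

In \cite{ZMRD}, Zhevandrov, Merzon, Romero Rodr\'iguez and De la Paz M\'endez determined the effect of a thin cylinder on both cut-offs. Their central result (Theorem 2.3 there) says that the resonance generated by $\Lambda_2$ becomes an embedded eigenvalue when the cylinder is symmetric and lies at a special depth in the upper layer. Their proof starts from three coupled integral equations and passes to a system in a Banach space of analytic functions. The operator of this system blows up at the cut-off, because two poles pinch the contour of integration. One must therefore split off a singular part, derive a secular equation, impose orthogonality to a cokernel, and follow the parity of all the operators to see that the solution is real. The same scheme was later applied to a quantum waveguide \cite{ZMRD2}. We know of no other proof of the theorem.

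Our purpose is to show that these steps can be avoided. The idea is visible for the operator $-d^2/dx^2+\kappa^2$. Its decaying fundamental solution $e^{-\kappa|x|}/2\kappa$ is singular at $\kappa=0$ and complex for imaginary $\kappa$. The fundamental solution $-\sinh(\kappa|x|)/2\kappa$ is entire in $\kappa^2$ and real for both signs of $\kappa^2$. We obtain its two-layer analogue by taking a cosine integral along a fixed line which passes \emph{above all four} poles near the real axis. With this Green function the Neumann condition on the cylinder can be satisfied for every depth and every frequency near the cut-off. Decay at infinity is imposed only at the end. It amounts to two equations for the depth and the frequency, and these are real from the outset. All the asymptotics come from a single formula, (\ref{m}).

The ingredients have predecessors. Working with a Green function which is smooth in the energy, and removing the growing waves afterwards, is a device of quantum defect theory \cite{GFS}. Growing waves also enter the augmented scattering matrix \cite{KN}, which Nazarov and his coauthors combine with the tuning of a geometric parameter to produce embedded eigenvalues; see, e.g., \cite{CDN}. Formula (\ref{m}) is a monopole--dipole expansion of the type familiar for small inclusions \cite{AK}. From \cite{ZMRD} we keep the rescaling of the contour and the use of the Implicit Function Theorem with the parameters $\ve$ and $\ve\ln\ve$. The theorems below are those of \cite{ZMRD} with two small additions: the remainders contain no logarithm, and the existence of the special depth is decided by an explicit inequality.

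Section 2 contains the statements. The theorem on the embedded eigenvalue is proved in sections 3.1--3.3. Sections 3.4 and 4, which are not needed for it, recover the other four theorems of \cite{ZMRD}. The Appendix translates our constants into the notation of that paper.

\section{Formulation and main results}

\subsection{Formulation}

The layers are $-b<y<0$ and $y<-b$. The ratio of the upper density to the lower one is $\beta\in(0,1)$, and $\alpha=1-\beta$. Let $C$ be a smooth simple closed curve bounding an area $S$, with outward unit normal $\bn$. The cross-section of the cylinder is bounded by
$$\Gamma=P+\ve C,\qquad P=(0,y_0).$$
In problem $U$ we take $y_0=-a$ with $0<a<b$, and in problem $L$ we take $y_0=-b-a$ with $a>0$. Let $k>0$ be the wavenumber along the cylinder and $\lambda$ the spectral parameter. The potential $\phi(\bx)$, $\bx=(x,y)$, equal to $\phi_1$ in the upper layer and to $\phi_2$ in the lower one, satisfies
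\begin{align}
&\Delta\phi=k^2\phi &&\text{in each layer, outside }\Gamma,\label{eq}\\
&\phi_{1y}=\lambda\phi_1 &&\text{for } y=0,\label{free}\\
&\phi_{1y}=\phi_{2y},\quad \beta(\phi_{1y}-\lambda\phi_1)=\phi_{2y}-\lambda\phi_2 &&\text{for } y=-b,\label{int}\\
&\partial_n\phi=0 &&\text{on }\Gamma.\label{neu}
\end{align}
A \emph{trapped mode} is a nonzero solution with real $\lambda$ and finite energy, that is, of class $H^1$ in each layer.

To describe the waves in the absence of the cylinder, put
\begin{gather}
d(\tau)=\alpha(\tau+\lambda)(1-e^{-2b\tau})-2\lambda
=(1+\beta+\alpha e^{-2b\tau})\big(\lambda_1(\tau)-\lambda\big),\label{d}\\
\lambda_1(\tau)=\frac{\alpha\tau\tanh b\tau}{1+\beta\tanh b\tau},\qquad
g(y;\tau,\lambda)=\tau\cosh\tau y+\lambda\sinh\tau y.\nonumber
\end{gather}
For $\lambda>0$ we have $d'>0$ on $(0,\infty)$, $d(+\infty)=+\infty$ and $d(\lambda)=-2\lambda(\beta+\alpha e^{-2b\lambda})<0$. So $d$ has exactly one positive zero $\tau_1$, which is simple, exceeds $\lambda$ and is analytic in $\lambda$. Let $\tau_2=\lambda$, $p_j^2=\tau_j^2-k^2$, and
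$$
w_1(y)=\begin{cases} g(y;\tau_1,\lambda),&y>-b,\\ -(\beta\lambda/\alpha)\,e^{\tau_1(y+2b)},&y<-b,\end{cases}
\qquad w_2(y)=e^{\lambda y}.
$$
The standing waves
\begin{equation}\label{waves}
u_j=w_j(y)\cos p_jx,\qquad v_j=w_j(y)\,\frac{\sin p_jx}{p_j},\qquad j=1,2,
\end{equation}
satisfy (\ref{eq})--(\ref{int}) throughout the layers. They are even in $p_j$, hence analytic in $\lambda$, even at the cut-offs $\Lambda_1=\lambda_1(k)$ and $\Lambda_2=k$, where $p_1$ and $p_2$ vanish, respectively. The continuous spectrum is $[\Lambda_1,\infty)$.

For $\lambda$ near $\Lambda_2$ we choose $\Re p_1>0$. A nonreal $\lambda$ near $\Lambda_2$ is a \emph{resonance} if there is a nonzero outgoing solution. Outgoing means that for $x\to+\infty$ and for $x\to-\infty$ the solution is a combination of the waves $w_je^{ip_j|x|}$, with $\Im p_2>0$, up to a faster decaying term.

\subsection{Main results}

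For a constant vector $\bfe$, let $\Psi_\bfe$ be the harmonic function in the exterior $\Omega_0$ of $C$ which vanishes at infinity and satisfies $\partial_n\Psi_\bfe=\bn\cdot\bfe$ on $C$. The dipole matrix $M$ is defined by
\begin{equation}\label{M}
\Psi_\bfe(\br)=-\frac{\br\cdot M\bfe}{|\br|^2}+O(|\br|^{-2}),\qquad|\br|\to\infty.
\end{equation}
The dipole strengths used in \cite{ZMRD} are $\mu=M_{22}$ and $\nu=M_{12}$. Green's formula for $\Psi_\bfe$ and $\bfe'\cdot\br$ gives
$2\pi\,\bfe'\cdot M\bfe=S\,\bfe\cdot\bfe'+\int_{\Omega_0}\nabla\Psi_\bfe\cdot\nabla\Psi_{\bfe'}$.
Thus $M$ is symmetric and $2\pi\mu>S$. Taking $\lambda=k$, define
$$
\cR=kS\,w_1(y_0)+2\pi\mu\,w_1'(y_0),\qquad \cJ=2\pi\nu\,p_1w_1(y_0).
$$
In problem $U$ the first expression is
\begin{equation}\label{R}
\cR(a)=k\tau_1(S+2\pi\mu)\cosh a\tau_1-(k^2S+2\pi\mu\tau_1^2)\sinh a\tau_1,\qquad\lambda_1(\tau_1)=k.
\end{equation}
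Here is the main theorem.

\begin{teo}\label{T1}
Let $C$ be symmetric about the $y$-axis, and let $a^*\in(0,b)$ be a zero of (\ref{R}). For every sufficiently small $\ve>0$ there is a depth $a=a^*(1+O(\ve))$ at which problem $U$ has a trapped mode with $\lambda=\Lambda_2(1-\sigma^2)$, where $\sigma$ is real and
\begin{equation}\label{sigma}
\sigma=\frac{\ve^2}{\sqrt2}\,\frac{\beta k^2e^{-2ak}}{\beta+\alpha e^{-2bk}}\,(S+2\pi\mu)+O(\ve^3).
\end{equation}
Both $a$ and $\sigma$ are convergent power series in $\ve$ and $\ve_1=\ve\ln\ve$. The zero $a^*$ exists if and only if
\begin{equation}\label{crit}
S(\tau_1-k)<\beta\tau_1(S+2\pi\mu),
\end{equation}
with $\tau_1$ as in (\ref{R}), and it is then unique and simple. In particular, it exists for all $\alpha\le1/2$.
\end{teo}

The remaining results involve the positive quantities
\begin{equation}\label{c}
c_1=\frac{4\alpha e^{-2b\tau_1}}{(\tau_1-\lambda)\,d'(\tau_1)},\qquad
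c_2=\frac{2\beta\lambda}{\beta+\alpha e^{-2b\lambda}}
\end{equation}
for problem $U$. For problem $L$, $c_1$ and $c_2$ denote these expressions divided by $\beta$.

\begin{teo}\label{T2}
Consider problem $U$ or $L$ with fixed $a$ and small $\ve>0$. No symmetry of $C$ is assumed.

\emph{(i)} There is a trapped mode with $\lambda=\Lambda_1(1-\sigma^2)$, where
$$
\sigma=\frac{\ve^2c_1}{2q_1}\big(k^2S\,w_1(y_0)^2+2\pi\mu\,w_1'(y_0)^2\big)+O(\ve^3),\qquad q_1=\sqrt{2k\Lambda_1/\lambda_1'(k)}.
$$

\emph{(ii)} If $\cR^2+\cJ^2\ne0$, which is always so in problem $L$, there is a resonance $\lambda=\Lambda_2(1-\sigma^2)$, where
$$
\Re\sigma=\frac{\ve^2kc_2}{2\sqrt2}\,e^{2ky_0}(S+2\pi\mu)+O(\ve^3),\qquad
\Im\sigma=\frac{\ve^4kc_1c_2}{4\sqrt2\,p_1}\,e^{2ky_0}(\cR^2+\cJ^2)+O(\ve^5).
$$
In each case the coefficients are evaluated at the corresponding cut-off, and $\sigma$ is a convergent power series in $\ve$ and $\ve_1$.
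\end{teo}

\section{Cylinder in the upper layer}

Fix $a_0\in(0,b)$ and let $P_*=(0,-a_0)$. In sections 3.1--3.3, $a$ is close to $a_0$ and $\lambda$ lies in a small complex neighborhood of $k$. We use two classical formulas for the Macdonald function \cite{GR}:
\begin{gather}
K_0(k|\bx|)=\int_\R\frac{e^{-\tau|y|}}{2\tau}\cos px\,dp,\qquad y\neq0,\quad\tau=\sqrt{k^2+p^2},\label{K1}\\
K_0(t)=-\ln t+\mathrm{const}+t^2\big(f_1(t^2)+f_2(t^2)\ln t\big),\qquad f_1,f_2\text{ entire}.\label{K2}
\end{gather}

\subsection{Green function}

\begin{lem}\label{L1}
For $\bxi=(\xi,\eta)$ near $P_*$ there is a function
$$G(\bx,\bxi)=\frac1{2\pi}K_0(k|\bx-\bxi|)+H(\bx,\bxi)$$
with the following properties.

\emph{(a)} In the variable $\bx$, $H$ satisfies (\ref{eq}) throughout each layer, and $G$ satisfies (\ref{free}), (\ref{int}).

\emph{(b)} $H$ is analytic in $(\bx,\bxi,\lambda)$ near $(P_*,P_*,k)$. It is real for real arguments and is an even function of $x-\xi$.

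\emph{(c)} There is $\delta\in(0,k/2)$, independent of $\lambda$, such that, uniformly in $\bxi$,
\begin{equation}\label{far}
H=-\sum_{j}c_j\,w_j(y)w_j(\eta)\,\frac{\sin p_j|x-\xi|}{2p_j}+O(e^{-\delta|\bx|}).
\end{equation}
For $x\ne\xi$ the $\bx$-gradient of the remainder obeys the same bound.
\end{lem}

\noindent{\bf Proof.} Put $\chi(y)=\operatorname{sgn}(y+b)\,e^{-\tau|y+b|}$ and
$$h=\frac{Ae^{\tau y}+B\chi(y)}{2\tau}.$$
We choose $A$ and $B$ so that $e^{-\tau|y-\eta|}/2\tau+h$ satisfies (\ref{free}) and (\ref{int}). The first condition in (\ref{int}) holds because $\chi'$ has equal limits at $y=-b$. The other two conditions read
\begin{align}
(\tau-\lambda)A&=(\tau+\lambda)(e^{\tau\eta}+Be^{-b\tau}),\label{A}\\
\big(\alpha(\tau+\lambda)-2\lambda\big)B&=\alpha(\tau-\lambda)e^{-b\tau}A+\alpha(\tau-\lambda)e^{-\tau(\eta+b)}.\label{B}
\end{align}
Substitution of (\ref{A}) into (\ref{B}) gives
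$$B=2\alpha e^{-b\tau}g(\eta;\tau,\lambda)/d(\tau).$$
So for $\Re\tau>0$ the poles of $h$ are among the zeros of $(\tau-\lambda)d(\tau)$. We have
\begin{align*}
(\tau+\lambda)e^{\tau y}+(\tau-\lambda)e^{b\tau}\chi(y)&=2w_1(y)&&\text{at }\tau=\tau_1,\\
e^{\tau\eta}+Be^{-b\tau}&=\beta w_2(\eta)/(\beta+\alpha e^{-2b\lambda})&&\text{at }\tau=\tau_2.
\end{align*}
Hence the residue of $h$ at $\tau_j$ is $c_jw_j(y)w_j(\eta)/2\tau_j$, with $c_j$ from (\ref{c}). Now let $\tau=\sqrt{k^2+p^2}$. Since $\tau^2-\tau_j^2=p^2-p_j^2$,
\begin{equation}\label{pole}
h-\frac{c_j\,w_j(y)w_j(\eta)}{p^2-p_j^2}\quad\text{is holomorphic near }p=\pm p_j.
\end{equation}

In the strip $|\Im p|\le k/2$ we have $\Re\tau\ge\max(k/2,|\Re p|)$, and $d\sim\alpha\tau$ at infinity. For $\lambda=k$ the real zeros of $(\tau-\lambda)d$ are the simple zeros $\pm p_1$ and a double zero at $p=0$. Choose $\delta<k/2$ so that the strip $|\Im p|\le\delta$ contains no others. By Rouch\'e's theorem, for $\lambda$ near $k$ the only zeros in this strip are $\pm p_1,\pm p_2$, and they stay away from its boundary. Since $\eta$ stays away from $0$ and $-b$, the coefficients $A$ and $B$ decay exponentially in $p$. Thus, for some $c>0$,
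\begin{equation}\label{bound}
|h|+|h_y|\le\mathrm{const}\cdot e^{-c|p|-\delta|y|}\qquad\text{for }\Im p=\pm\delta.
\end{equation}
Define
\begin{equation}\label{H}
H=\frac1{2\pi}\int_{\Im p=\delta}h\,\cos p(x-\xi)\,dp.
\end{equation}

The path in (\ref{K1}) can be moved to the same line, so (a) follows by differentiation under the integral sign. The integral (\ref{H}) converges uniformly for complex $(\bx,\bxi,\lambda)$ near $(P_*,P_*,k)$. For real arguments its integrand takes conjugate values at $p$ and $-\bar p$. This gives (b).

For (c), write the cosine as $\frac12(e^{ipt}+e^{-ipt})$ with $t=|x-\xi|$, and move the integral containing $e^{-ipt}$ down to $\Im p=-\delta$. By (\ref{bound}), the two line integrals and their gradients are $O(e^{-\delta t-\delta|y|})$. The residues of $e^{-ipt}/(p^2-p_j^2)$ add up to $-i\sin(p_jt)/p_j$, also in the limiting case $p_j=0$. They enter with the factor $-2\pi i/4\pi$, so (\ref{pole}) yields (\ref{far}). $\quad\blacksquare$

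\subsection{Integral equation on the cylinder}

We need the classical properties of the single layer potential
$$\hat V\theta(\br)=-\frac1{2\pi}\int_C\ln|\br-\bs|\,\theta(\bs)\,dl$$
with continuous density. It is continuous in the plane and belongs to $H^1_{\rm loc}$. Its normal derivatives on the two sides of $C$ exist as uniform limits, and the interior one exceeds the exterior one by $\theta$. The operator $\hat T\theta=-\partial_n\hat V\theta|_{\rm ext}$ of the exterior Neumann problem is boundedly invertible in the space of continuous functions on $C$; see \cite[Ch.~6]{Kress}.

Call a quantity \emph{regular} if it is the sum of a convergent power series in $\ve$, $\ve_1=\ve\ln\ve$, $a-a_0$ and $\lambda-k$, with coefficients in a Banach space. We write $\cO(\ve^n)$ for $\ve^n$ times a regular quantity.

\begin{lem}\label{L2}
Let $u$ and $v$ be linear combinations of the waves (\ref{waves}). For small $\ve>0$ there is a unique continuous density $\theta$ such that
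\begin{equation}\label{phi}
\phi(\bx)=u(\bx)+\ve\int_CG(\bx,P+\ve\bs)\,\theta(\bs)\,dl
\end{equation}
solves (\ref{eq})--(\ref{neu}). This density is regular and linear in $u$, and
\begin{equation}\label{m}
\begin{split}
m(u,v)&:=\ve\int_C\theta(\bs)\,v(P+\ve\bs)\,dl\\
&\phantom{:}=\ve^2\big(k^2S\,u(P)v(P)+2\pi\,\nabla v(P)\cdot M\nabla u(P)\big)+\cO(\ve^3).
\end{split}
\end{equation}
The function $\phi$ has finite energy in $|x|<1$. For $\pm x\ge1$,
\begin{equation}\label{farphi}
\phi=u\mp\frac12\sum_jc_j\big(m(u,u_j)\,v_j-m(u,v_j)\,u_j\big)+O(e^{-\delta|\bx|}),
\end{equation}
with the same bound for the gradient of the remainder.
\end{lem}

\noindent{\bf Proof.} By Lemma \ref{L1}(a), only (\ref{neu}) has to be arranged. Let $\br,\bs$ range over a fixed closed disc with $C$ in its interior, and let $\rho=|\br-\bs|$. For $t=k\ve\rho$ we have $t^2\ln t=\ve k^2\rho^2(\ve_1+\ve\ln k\rho)$, and $\rho^2\ln\rho$ is of class $C^1$. So (\ref{K2}) and Lemma \ref{L1}(b) give, in the space of $C^1$ functions of $(\br,\bs)$,
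$$G(P+\ve\br,P+\ve\bs)=-\frac1{2\pi}\ln(\ve\rho)+\gamma+\cO(\ve),$$
where $\gamma=\gamma(a,\lambda)$ is analytic. Consequently
\begin{equation}\label{near}
\phi(P+\ve\br)=u(P+\ve\br)+\ve\hat V\theta+\Big(\ve\gamma-\frac{\ve_1}{2\pi}\Big)\int_C\theta\,dl+\ve^2\hat L\theta,
\end{equation}
where $\hat L$ is a regular operator from continuous densities to $C^1$ functions in the disc. Condition (\ref{neu}) becomes
$$(\hat T-\ve\,\partial_n\hat L)\,\theta=\bn\cdot(\nabla u)(P+\ve\br).$$
The Neumann series gives the unique solution
$$\theta=\theta_0+\cO(\ve),\qquad\hat T\theta_0=\bn\cdot\bfe,\qquad\bfe=\nabla u(P).$$

To prove (\ref{m}) we find the dipole moment and the total strength of $\theta$. At infinity,
$$\hat V\theta_0=-\frac{\ln|\br|}{2\pi}\int_C\theta_0\,dl+\frac{\br}{2\pi|\br|^2}\cdot\int_C\bs\,\theta_0\,dl+O(|\br|^{-2}).$$
The flux of $\hat V\theta_0$ is $-\int_C\bn\cdot\bfe\,dl=0$, so $\int_C\theta_0\,dl=0$. Hence $\hat V\theta_0=-\Psi_\bfe$ in $\Omega_0$, and comparison with (\ref{M}) gives
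\begin{equation}\label{dip}
\int_C\bs\,\theta\,dl=2\pi M\nabla u(P)+\cO(\ve).
\end{equation}
Formula (\ref{phi}) also defines a solution of $\Delta\phi=k^2\phi$ \emph{inside} $\Gamma$. Its normal derivative on $\Gamma$ is $\theta$, because the exterior one vanishes. Since $\int_C\theta\,dl=\cO(\ve)$, (\ref{near}) shows that $\phi=u(P)+\cO(\ve)$ there. By the divergence theorem,
\begin{equation}\label{mono}
\ve\int_C\theta\,dl=k^2\int_{\operatorname{int}\Gamma}\phi\,dx\,dy=\ve^2k^2S\,u(P)+\cO(\ve^3).
\end{equation}
Now (\ref{m}) follows from (\ref{dip}), (\ref{mono}) and $v(P+\ve\bs)=v(P)+\ve\,\bs\cdot\nabla v(P)+\cO(\ve^2)$.

The last two assertions follow on inserting (\ref{far}) into (\ref{phi}). Indeed, $K_0(k|\bx|)$ and its gradient are $O(e^{-k|\bx|})$ at infinity, the $w_j$ decay exponentially with depth, and
$$w_j(y)w_j(\eta)\,\frac{\sin p_j(x-\xi)}{p_j}=v_j(\bx)u_j(\bxi)-u_j(\bx)v_j(\bxi).\qquad\blacksquare$$

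\subsection{Embedded eigenvalue}

We prove Theorem \ref{T1}, beginning with the statements about $a^*$. By (\ref{R}), the function $\cR(a)/\cosh a\tau_1$ is positive at $a=0$ and has a negative derivative. So a zero is unique and simple, and there is one in $(0,b)$ exactly when $\cR(b)<0$. The equation $\lambda_1(\tau_1)=k$ means that $k\coth b\tau_1=\tau_1-\beta(\tau_1+k)$. Therefore
$$\frac{\cR(b)}{\sinh b\tau_1}=(\tau_1+k)\big(S(\tau_1-k)-\beta\tau_1(S+2\pi\mu)\big),$$
which gives (\ref{crit}). Since $2\pi\mu>S$, this inequality holds for $\beta\ge1/2$.

Now take $a_0=a^*$ and $\lambda=k(1-\sigma^2)$, so that $p_2=i\kappa$ with $\kappa=k\sigma\sqrt{2-\sigma^2}$. Apply Lemma \ref{L2} to $u=u_2=e^{\lambda y}\cosh\kappa x$. The reflection $x\mapsto-x$ preserves $C$, $G$ and $u_2$. By uniqueness it preserves $\theta$, and so $m(u_2,v_j)=0$. With $m_j=m(u_2,u_j)$, formula (\ref{farphi}) becomes
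$$
\phi=e^{\lambda y}\Big(\cosh\kappa x-c_2m_2\,\frac{\sinh\kappa|x|}{2\kappa}\Big)-c_1m_1\,w_1(y)\,\frac{\sin p_1|x|}{2p_1}+O(e^{-\delta|\bx|}).
$$
Suppose that
\begin{equation}\label{two}
m_1=0,\qquad c_2m_2=2\kappa,\qquad 0<\kappa<\delta.
\end{equation}
Then $\phi=e^{\lambda y-\kappa|x|}+O(e^{-\delta|\bx|})$ is nonzero and has finite energy, so it is a trapped mode.

By (\ref{m}), the two equations in (\ref{two}) can be written as
\begin{align}
k^2S\,w_1(-a)+2\pi\mu\lambda\,w_1'(-a)&=\cO(\ve),\label{e1}\\
2k\sigma\sqrt{2-\sigma^2}&=\ve^2c_2e^{-2a\lambda}(k^2S+2\pi\mu\lambda^2)+\cO(\ve^3).\label{e2}
\end{align}
For real $a,\lambda$ and $\ve>0$, the functions $G$ and $u_j$ are real, hence so are $\theta$ and $m_j$. We may therefore replace the coefficients of the two series denoted by $\cO$ with their real parts.

Regard $\ve$ and $\ve_1$ as independent parameters in this real analytic system for $(a,\sigma)$. The left side of (\ref{e1}) is $k\cR(a)+O(\sigma^2)$. Thus for $\ve=0$ and every small $\ve_1$ the point $(a^*,0)$ is a solution, with the invertible Jacobian matrix
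$$\operatorname{diag}\big(k\cR'(a^*),\,2\sqrt2\,k\big).$$
The Implicit Function Theorem gives a real solution $(a,\sigma)$, analytic in $(\ve,\ve_1)$ and equal to $(a^*,0)$ whenever $\ve=0$. Hence $a-a^*=O(\ve)$ and $\sigma=O(\ve)$. Equation (\ref{e2}), with $c_2$ from (\ref{c}), now gives (\ref{sigma}). In particular, $0<\kappa<\delta$ for small $\ve>0$ and $\ve_1=\ve\ln\ve$. So (\ref{two}) holds, and Theorem \ref{T1} follows. $\quad\blacksquare$

\subsection{Discrete eigenvalue and complex resonance}

We turn to Theorem \ref{T2} for problem $U$, with $a=a_0$. Take $u=\sum_j(X_ju_j+Y_jv_j)$ in Lemma \ref{L2}, and suppose that
\begin{equation}\label{out}
-2ip_jX_j=c_j\,m(u,u_j),\qquad 2Y_j=ip_jc_j\,m(u,v_j)
\end{equation}
for each $j$. Since $w_je^{ip_j|x|}=u_j\pm ip_jv_j$ for $\pm x>0$, formula (\ref{farphi}) then becomes
\begin{equation}\label{outphi}
\phi=\sum_j\Big(X_j\pm\frac{c_j}2\,m(u,v_j)\Big)w_j(y)\,e^{ip_j|x|}+O(e^{-\delta|\bx|}).
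\end{equation}

\emph{(i)} Lemmas \ref{L1} and \ref{L2} hold with the same proofs for $\lambda$ near $\Lambda_1$, all sums being restricted to $j=1$. Indeed, for $\lambda=\Lambda_1$ the only real zero of $(\tau-\lambda)d$ is the double zero $p=0$, so a narrow strip contains only the poles $\pm p_1$. Put $X_1=1$, $p_1=i\kappa$ and $\lambda=\lambda_1(\sqrt{k^2-\kappa^2})$. Then (\ref{out}) is a real system
$$2\kappa=c_1m(u,u_1),\qquad 2Y_1=-\kappa c_1m(u,v_1),$$
whose right sides contain the factor $\ve^2$. By the Implicit Function Theorem it has a real solution $\kappa,Y_1=O(\ve^2)$, analytic in $\ve,\ve_1$. Hence
$$2\kappa=c_1m(u_1,u_1)+O(\ve^4).$$
This is positive by (\ref{m}), because $w_1$ and $w_1'$ have no common zero. So (\ref{outphi}) is a trapped mode. Finally, $\lambda=\Lambda_1(1-\sigma^2)$ with an analytic function $\sigma=\kappa/q_1+O(\kappa^3)$, and (\ref{m}) gives the stated formula.

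\emph{(ii)} Put $X_2=1$, and let $\lambda$ and $p_2=i\kappa$ depend on $\sigma$ as in section 3.3, now with complex $\sigma$. For $\ve=0$, system (\ref{out}) reduces to $\kappa=X_1=Y_1=Y_2=0$. So it has a solution, analytic in $\ve,\ve_1$, with $\sigma,X_1,Y_1,Y_2=O(\ve^2)$. It follows that $Y_2$ and $\lambda-k$ are $O(\ve^4)$. Setting $\lambda=k$ in $m$ therefore costs $O(\ve^6)$, and it makes $m$ real on the waves (\ref{waves}). With all coefficients taken at $\lambda=k$, (\ref{out}) gives
$$X_1=\frac{ic_1}{2p_1}\,m(u_2,u_1)+O(\ve^4),\qquad Y_1=\frac{ic_1p_1}2\,m(u_2,v_1)+O(\ve^4),$$
and then
$$
\frac{2\kappa}{c_2}=m(u_2,u_2)+\frac{ic_1}{2p_1}\Big(m(u_2,u_1)\,m(u_1,u_2)+p_1^2\,m(u_2,v_1)\,m(v_1,u_2)\Big)+O(\ve^6).
$$
By (\ref{m}), up to $O(\ve^3)$ the form $m$ is symmetric and
$$
m(u_2,u_2)=\ve^2k^2e^{2ky_0}(S+2\pi\mu),\quad
m(u_2,u_1)=\ve^2ke^{ky_0}\cR,\quad
p_1m(u_2,v_1)=\ve^2ke^{ky_0}\cJ.
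$$
Since $\sigma=\kappa/(k\sqrt2)+O(\ve^6)$, we obtain the formulas for $\Re\sigma$ and $\Im\sigma$. They show that $\Im p_2>0$ and $\Im\lambda<0$. The outgoing solution (\ref{outphi}) is nonzero because $X_2=1$. $\quad\blacksquare$

\section{Cylinder in the lower layer}

In the construction of the Green function only the coefficient $B$ has to be recomputed. For $\eta<-b$, equation (\ref{A}) is unchanged, while the last term of (\ref{B}) becomes $-\alpha(\tau+\lambda)e^{\tau(\eta+b)}$. Hence
$$B=-\Big(1+\frac{2\lambda}{d(\tau)}\Big)e^{\tau(\eta+b)},\qquad e^{\tau\eta}+Be^{-b\tau}=-\frac{2\lambda e^{\tau\eta}}{d(\tau)}.$$
At $\tau=\tau_1$ the product $d(\tau)B$ equals $2\alpha e^{-b\tau_1}w_1(\eta)/\beta$. At $\tau=\tau_2$ the second expression equals $w_2(\eta)/(\beta+\alpha e^{-2b\lambda})$. So (\ref{pole}) holds with the constants (\ref{c}) divided by $\beta$. The bound (\ref{bound}) persists because $\eta+b<0$. Sections 3.1, 3.2 and 3.4 now apply without further change, with $P_*=(0,-b-a)$. Finally,
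$$\cR=(kS+2\pi\mu\tau_1)\,w_1(y_0)\neq0,$$
which completes the proof of Theorem \ref{T2}. $\quad\blacksquare$

\appendix
\section{Appendix. Comparison of constants}

The constants of \cite{ZMRD} for problem $U$ are expressed through
$Q(\tau)=(1+\beta+\alpha e^{-2b\tau})/(\beta\tau^2)$.
By (\ref{d}), $d=\beta\tau^2Q\,(\lambda_1-\lambda)$, so that
$$
c_1=\frac{4\alpha e^{-2b\tau_1}}{\beta\tau_1^2Q(\tau_1)\lambda_1'(\tau_1)(\tau_1-\lambda)},\qquad
c_2\big|_{\lambda=k}=\frac4{Q(k)(\Lambda_2-\Lambda_1)}.
$$
The leading term of $\sigma$ in Theorem 2.3 of \cite{ZMRD} is $\frac12\ve^2Dk^2e^{-ak}(S+2\pi\mu)$, where
$$D=\frac{4e^{-ak}}{Q(k)(\Lambda_2-\Lambda_1)\,k\sqrt2}=\frac{\sqrt2\,\beta e^{-ak}}{\beta+\alpha e^{-2bk}}.$$
This is the leading term of (\ref{sigma}). The same expressions for $c_1,c_2$ turn our Theorem \ref{T2} into Theorems 2.1 and 2.2 of \cite{ZMRD}.

For problem $L$, that paper uses
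$$P_0(\tau,\lambda)=(\tau+\lambda)\,\frac{\lambda-(\alpha\tau+\beta\lambda)\tanh b\tau}{1+\beta\tanh b\tau}.$$
Its Theorems 2.4 and 2.5 follow from our Theorem \ref{T2} by the identities
$$
c_1w_1(y_0)^2=-\frac{P_0(\tau_1,\lambda)\,e^{-2a\tau_1}}{\lambda_1'(\tau_1)(\tau_1-\lambda)},\qquad
c_2\big|_{\lambda=k}\,e^{2ky_0}=\frac{P_0(k,k)\,e^{-2ak}}{\Lambda_2-\Lambda_1}.
$$

\end{document}
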